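# Sharp smoothness conditions for the bright-dark $N$-soliton solutions of the coupled complex short pulse equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled complex short pulse equations model few-cycle pulses in birefringent fibers. Their solitons are known in parametric form, and solitons that are smooth in isolation can overturn when they collide. For any number of bright-dark solitons on any plane-wave background, we give a necessary and sufficient condition for smoothness at all positions and phases, and we determine the largest slope exactly. Both follow from a convex problem for real polynomials. In terms of an angle $\Phi$ that adds up over the solitons and the background slope $b$, smoothness requires $\Phi<\pi/2$ and is guaranteed by $\Phi+\arctan b<\pi/2$. Both thresholds are optimal. For two solitons, and for any number of solitons on zero background, the criterion is in closed form.

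## 1. Introduction

The nonlinear Schrödinger (NLS) equation assumes a slowly varying envelope, which fails for optical pulses a few cycles long. For such pulses Schäfer and Wayne [1] derived the short pulse equation

$$u_{XT}=u+\tfrac16(u^3)_{XX}.\tag{1}$$

Its solitons come from a hodograph transformation, and they describe a field only when they are single-valued. The threshold for one breather was found in Ref. [2]. For several breathers, Matsuno [3] proposed a condition on heuristic grounds.

Feng [4] introduced the complex short pulse equation

$$q_{xt}+q+\tfrac12(|q|^2q_x)_x=0.\tag{2}$$

A soliton of Eq. (2) with wave number $p$ is smooth when $|\mathrm{Re}\,p|<|\mathrm{Im}\,p|$. Ling, Feng and Zhu [5] studied its $N$-soliton solutions. They observed that two smooth solitons can produce a singularity, and they obtained no analytical condition that excludes it.

Two polarizations are governed by the coupled equations [4]

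$$q_{l,xt}+q_l+\tfrac12\left[(|q_1|^2+|q_2|^2)q_{l,x}\right]_x=0,\qquad l=1,2.\tag{3}$$

Guo and Wang [6] constructed bright-dark one- and two-soliton solutions of Eqs. (3) and showed, in the hodograph plane, that their collisions are elastic. Xu, Yu and Zhu [7] gave Pfaffian bright-dark $N$-soliton solutions of the multi-component AB system, which contains the hodograph image of Eqs. (3). Feng and Ling [8] developed the Darboux transformation on zero and plane-wave backgrounds. Caudrelier, Gkogkou and Prinari [9] classified the collisions on zero background.

Sharp bounds over all phases are known for some scalar equations, such as the amplitude bound of Bertola and Tovbis [10] for finite-gap NLS solutions and the density bound of Wright [11] for the sine-Gordon equation. We know of no result, however, that decides when the multi-soliton formulas for Eq. (2) or Eqs. (3) define smooth functions of $x$ and $t$. This paper gives one.

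Section 2 presents the $N$-soliton solutions and shows that they have no poles. Section 3 derives their asymptotics in the physical variables. Section 4 contains the main results, Theorems 3–5. Section 5 concludes, and the longer proofs are in the appendices.

## 2. Soliton solutions for Eqs. (3)

Fix a background amplitude $a\ge0$ and a wave number $\kappa>0$. The background slope is $b=a\kappa$. Choose $p_j=p_{jR}+ip_{jI}$ with $p_{jR}>0$ and $p_{jI}\neq0$, and choose $\nu_j\in\mathbb C$, for $j=1,\dots,N$. Put $p_{N+j}=p_j^*$ and $\nu_{N+j}=\nu_j^*$, where $*$ denotes complex conjugation. For $j=1,\dots,2N$ let

$$z_j=p_j^2,\qquad R_j=R(z_j),\qquad R(z)=\frac1z+\frac{b^2}{z+\kappa^2}.\tag{4}$$

We assume throughout that $R_1,\dots,R_{2N}$ are distinct.

Let $P=\mathrm{diag}(p_1,\dots,p_{2N})$, and let $E$ be the column vector with entries $E_j=e^{\theta_j}$, where $\theta_j=p_jy+s/p_j+\nu_j$. Define the skew-symmetric matrix $M=S+K$ by

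$$K_{jl}=\frac{p_j-p_l}{p_j+p_l}E_jE_l\quad(j,l\le2N),\qquad S_{j,N+l}=-S_{N+l,j}=\frac1{R_j-R_l^*}\quad(j,l\le N),\tag{5}$$

the other entries of $S$ being zero. With $w=M^{-1}E$ and $f=\mathrm{Pf}\,M/\mathrm{Pf}\,S$, the bright-dark $N$-soliton solutions are

$$\begin{aligned}
&q_1=2\sum_{j=1}^Nw_{N+j},\qquad q_2=a\,e^{i(\kappa y-s/\kappa)}\left[1-2i\kappa\,w^T(P+i\kappa)^{-1}E\right],\\
&x=y-\tfrac12a^2s-2(\ln f)_s,\qquad t=-s.
\end{aligned}\tag{6}$$

We write $q=(q_1,q_2)$ and $r=x_y$.

**Theorem 1.** *The matrix $M$ is invertible and $f>0$ for all $y$, $s$ and $\nu_j$. Moreover,*

$$q_{ys}=rq,\qquad x_s=-\tfrac12|q|^2,\qquad r^2+|q_y|^2=1+b^2.\tag{7}$$

*Hence Solutions (6) satisfy Eqs. (3) wherever $r\ne0$.*

Up to normalization, Solutions (6) are the Pfaffian solutions of Ref. [7]. The proof in Appendix A adds the absence of poles and the identities on which Section 4 rests. For $a=0$ we have $q_2=0$, and $q_1$ is the bright $N$-soliton solution of Eq. (2).

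The parameters of Ref. [6], for $|\rho|^2<8$, correspond after a rescaling of $y$ to $a=|\rho|$, $1/\kappa=2-|\rho|^2/4$ and $p_j=\kappa(k_j+i)$. The bilinear forms used there give $q_{ys}=[\lambda+2-2(\ln f)_{ys}]q$. The coefficient of $y$ in their expression for $x$ should therefore be $\lambda+2$ rather than $\lambda$.

## 3. Asymptotic analysis

For $j,l\le N$ define

$$\phi_j=\arctan\frac{p_{jR}}{|p_{jI}|},\qquad
\Gamma_{jl}=\left|\frac{(p_j-p_l)(p_j-p_l^*)}{(p_j+p_l)(p_j+p_l^*)}\right|,\qquad
\varrho_{jl}=\left|\frac{R_j-R_l}{R_j-R_l^*}\right|.\tag{8}$$

**Theorem 2.** *Let $|p_1|<\dots<|p_N|$. Fix $j$, and put $L^-=\{l:l<j\}$ and $L^+=\{l:l>j\}$. As $t\to\pm\infty$ with $\mathrm{Re}\,\theta_j$ bounded,*

$$\begin{aligned}
&|q_1|^2=\mathcal B_j^2\,\mathrm{sech}^2X_j^\pm+o(1),\qquad |q_2|^2=a^2-\mathcal D_j^2\,\mathrm{sech}^2X_j^\pm+o(1),\\
&x=y+\tfrac12a^2t-\sum_{l\in L^\pm}\frac{4p_{lR}}{|p_l|^2}-\frac{2p_{jR}}{|p_j|^2}\left(1+\tanh X_j^\pm\right)+o(1),
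\end{aligned}\tag{9}$$

*where $\mathcal B_j$ and $\mathcal D_j$ are given in Table 1 and*

$$X_j^\pm=\mathrm{Re}\,\theta_j+\tfrac12\ln\left(|R_j-R_j^*|\cot\phi_j\right)+\sum_{l\in L^\pm}\ln\Gamma_{jl}-\sum_{l\in L^\mp}\ln\varrho_{jl}.$$

Table 1. Quantities of soliton $j$, which are the same before and after the collisions.

| Bright amplitude $\mathcal B_j$ | Dark depth $\mathcal D_j$ | Velocity $dx/dt$ |
|---|---|---|
| $\left(4p_{jR}^2\lvert p_j\rvert^{-4}+\mathcal D_j^2\right)^{1/2}$ | $2b\,p_{jR}/\lvert z_j+\kappa^2\rvert$ | $\lvert p_j\rvert^{-2}+a^2/2$ |

*Proof.* We use two standard identities [12]. First, $\mathrm{Pf}(S+K)=\sum_I\pm\,\mathrm{Pf}K_I\,\mathrm{Pf}S_{I^c}$, where $I$ runs over index sets of even size. Second, Schur's formula gives

$$\mathrm{Pf}K_I=\prod_{k\in I}E_k\prod_{k<l;\;k,l\in I}\frac{p_k-p_l}{p_k+p_l}.$$

Let $f_L$ be the coefficient of $\prod_{l\in L}|E_l|^2$ in $f$. In the stated limit $E_l\to\infty$ for $l\in L=L^\pm$, and $E_l\to0$ for $l\in L^\mp$. Hence

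$$f=\prod_{l\in L}|E_l|^2\left(f_L+f_{L\cup\{j\}}|E_j|^2+o(1)\right).$$

The error is a finite sum of decaying exponentials, so it may be differentiated. Schur's formula and Cauchy's determinant show that both coefficients are nonzero and that $|f_{L\cup\{j\}}/f_L|\,|E_j|^2=e^{2X_j^\pm}$. Both are positive because $f>0$. This gives the formula for $x$.

By Appendix A.3, $|q_2|=a|\tilde f|/f$, where $\tilde f$ is $f$ with each $E_k$ multiplied by $(i\kappa-p_k)/(i\kappa+p_k)$. The monomial $|E_l|^2$ is thereby multiplied by a number $\zeta_l$ with $|\zeta_l|=1$ and $|1-\zeta_l|=4\kappa p_{lR}/|z_l+\kappa^2|$. This gives $|q_2|^2$. Finally, $|q_1|^2=a^2+4(\ln f)_{ss}-|q_2|^2$ by Eqs. (7). ∎

All collisions are therefore elastic, and the center of soliton $j$ is displaced along $x$ by

$$\Delta_j=\sum_{l\ne j}\mathrm{sgn}(j-l)\left[\frac{\ln(\Gamma_{jl}\varrho_{jl})}{p_{jR}}+\frac{4p_{lR}}{|p_l|^2}\right].\tag{10}$$

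## 4. Soliton interactions

Theorem 2 does not tell us whether the field stays single-valued during a collision. Fix $a$, $\kappa$ and the $p_j$, and let the positions and phases $\nu_j$ range over $\mathbb C$. We call the resulting set of solutions a *family*.

The family is *smooth* if $r>0$ everywhere for every member. Otherwise it *breaks*. Since $r\to1$ as $y\to-\infty$, a breaking family has a member for which $r$ vanishes at some point. By Eqs. (7), the slope $|q_x|=|q_y|/|r|$ blows up there.

Let $\xi_0=\kappa^2/(1+b^2)$ and

$$D(\xi)=\prod_{j=1}^{2N}(\xi+z_j),\qquad
\omega(\xi)=\frac{(\xi-\xi_0)^2}{(\xi-\xi_0)^2+b^2\xi_0^2},\qquad
\hat\xi=\xi_0-\frac{b^2\xi_0^2}{\xi-\xi_0}.\tag{11}$$

Note that $D>0$ on $\mathbb R$. Call a real monic polynomial $Q$ of degree $2N$ *admissible* if

$$\omega(\xi)\frac{Q(\xi)}{D(\xi)}+\omega(\hat\xi)\frac{Q(\hat\xi)}{D(\hat\xi)}\le1\qquad\text{for all real }\xi\neq\xi_0.\tag{12}$$

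For $b=0$ we set $\omega\equiv1$ and read Condition (12) as $Q\le D$ on $\mathbb R$.

Let $\mathcal A$ be the set of real monic polynomials $A$ of degree $N$ for which $A^2$ is admissible. This set is closed and convex, and it is bounded because $\omega A^2\le D$. It is not empty (Appendix B.3).

**Theorem 3 (exact criterion).** *The family is smooth if and only if no $A\in\mathcal A$ has a zero in $(-\infty,0]$. In that case every member is a real-analytic solution of Eqs. (3) on the whole $(x,t)$ plane, and*

$$m:=\min_{\nu,y,s}r=\min_{A\in\mathcal A}\frac{|A(0)|}{|p_1\cdots p_N|^2},\qquad
\max_{\nu,x,t}|q_x|^2=\frac{1+b^2}{m^2}-1.\tag{13}$$

*All these extrema are attained.*

*Equivalently, minimize $Q(0)/D(0)$ over the admissible $Q$ that are nonnegative on $[0,\infty)$. The minimum is $m^2$ if the family is smooth, and zero if it breaks.*

The last formulation has a linear objective and linear constraints. It replaces a nonconvex search over all positions and phases. We next draw explicit consequences, in terms of the angle

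$$\Phi=2(\phi_1+\dots+\phi_N).$$

**Theorem 4 (explicit conditions for every $N$).** *The family breaks if $\Phi\ge\pi/2$, and it is smooth if $\Phi+\arctan b<\pi/2$. Every smooth family satisfies*

$$\cos\Phi-b\sin\Phi\le m\le\cos\Phi.\tag{14}$$

For $b=0$ the two conditions coincide, which answers the question left open in Ref. [5].

**Corollary.** *The bright $N$-soliton family of Eq. (2) is smooth if and only if*

$$\sum_{j=1}^N\arctan\frac{p_{jR}}{|p_{jI}|}<\frac\pi4.$$

*Its largest slope is then $\tan\Phi$.*

This additive rule resembles the bound of Ref. [10]. On a nonzero background the answer is no longer additive, as the two-soliton case shows. Conjugating a $p_j$ changes neither $D$ nor the criterion, so we may take $p_{jI}>0$.

**Theorem 5 (two solitons).** *Let $N=2$, $p_{1I},p_{2I}>0$ and $\Phi<\pi/2$. Define $\gamma_0,\gamma\in(0,\pi/2)$ by*

$$\cos\gamma_0=\left|\frac{z_1-z_2}{z_1-z_2^*}\right|,\qquad\cos\gamma=\left|\frac{R_1-R_2}{R_1-R_2^*}\right|,$$

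*and put*

$$m_2=\cos\Phi-\frac{2\sin2\phi_1\,\sin2\phi_2\,\sin(\gamma-\gamma_0)}{\sin\gamma_0\,(\cos\gamma+\cos\gamma_0)}.\tag{15}$$

*The family is smooth if and only if $m_2>0$, and then $m=m_2$.*

*For any prescribed $b>0$ and $\Phi\in(0,\pi/2)$, there are two-soliton families with $m_2$ arbitrarily close to $\cos\Phi-b\sin\Phi$.*

Theorems 3–5 are proved in Appendix B. They distinguish three situations.

(i) For one soliton, $\mathcal A=\{\xi+\mathrm{Re}\,z_1\}$. The family is smooth exactly when $\Phi<\pi/2$, and then $m=\cos\Phi$ on every background. The upper bound in (14) is thus attained.

(ii) For two solitons and $b>0$, the Schwarz–Pick lemma gives $\gamma>\gamma_0$. The background therefore always lowers the minimum of $r$ below $\cos\Phi$.

(iii) The lower bound in (14) is approached at the resonance $R_1\to R_2$ with $z_1\neq z_2$. Whenever $\Phi<\pi/2<\Phi+\arctan b$, some pair of solitons breaks although the same wave numbers give a smooth family on zero background.

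As an example, the bound states in Ref. [6] have $\tan\phi_1=1/2$ and $\tan\phi_2=11/\sqrt{379}$. Each soliton is smooth on its own. Both angles exceed $\pi/8$, however, so the family breaks.

## 5. Conclusions

We have determined when the bright-dark multi-soliton formulas for Eqs. (3) describe smooth fields.

(i) Solutions (6) have no poles for any $N$. Solitons with distinct velocities collide elastically, with the displacements (10).

(ii) Theorem 3 gives a necessary and sufficient condition for smoothness at all positions and phases, together with the exact largest slope.

(iii) Theorem 4 gives the optimal thresholds in terms of $\Phi$ and $b$. The criterion is in closed form for $N\le2$, and for all $N$ when $b=0$.

For $N\ge3$ and $b>0$, the exact value of $m$ is given by a convex problem rather than by a closed formula. The criterion concerns whole families, so a breaking family may still have smooth members. Stability has not been considered.

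## Appendix A. Proof of Theorem 1

### A.1. Three identities

Let $\mathcal V=\{v\in\mathbb C^{2N}:v_{N+j}=v_j^*\}$. The matrices $P$, $S$ and $K$ preserve this real vector space whenever $E\in\mathcal V$. For $c\in\mathcal V$ define

$$F_c(\xi)=\sum_{j=1}^{2N}\frac{c_j}{\xi+z_j},\qquad G_c(\tau)=\sum_{j=1}^{2N}\frac{c_j}{\tau-R_j}.$$

For $v\in\mathcal V$ put $c_j(v)=4v_j(Sv)_j$. Then $c(v)\in\mathcal V$, and $\sum_jc_j(v)=0$ by skew-symmetry.

*First identity.* For real $\tau$,

$$G_{c(v)}(\tau)=4\sum_{j,l\le N}\frac{v_jv_l^*}{R_j-R_l^*}\left(\frac1{\tau-R_j}-\frac1{\tau-R_l^*}\right)=4\Bigg|\sum_{j\le N}\frac{v_j}{\tau-R_j}\Bigg|^2.\tag{A1}$$

*Second identity.* The function $R$ exchanges the upper and lower half-planes, and $R'<0$ on the real axis. For real $\tau\ne0$, the roots of $R(-\xi)=\tau$ are therefore real and simple. They are positive if $\tau<0$.

For $b=0$ there is one root. For $b>0$ there are two, and they form a pair $\xi,\hat\xi$, since

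$$R(-\xi)=\frac{(1+b^2)(\xi-\xi_0)}{\xi(\kappa^2-\xi)}.$$

A direct computation gives $R(-\xi)^2/|R'(-\xi)|=(1+b^2)\,\omega(\xi)$. Partial fractions in $z$ then yield

$$\frac1{\tau-R(z)}=\frac1\tau+\frac{1+b^2}{\tau^2}\sum_{R(-\xi)=\tau}\frac{\omega(\xi)}{z+\xi}.$$

Letting $z\to\infty$ shows that the weights $\omega(\xi)$ add up to $1$. Setting $z=z_j$ and summing against $c_j$ gives

$$G_c(\tau)-\frac1\tau\sum_jc_j=\frac{1+b^2}{\tau^2}\sum_{R(-\xi)=\tau}\omega(\xi)F_c(\xi).\tag{A2}$$

*Third identity.* Let $v,E\in\mathcal V$ and $k\in\mathbb R$. Put $H=(k^2+P^2)^{-1}$, and define the real numbers $\alpha=E^Tv$ and $\sigma_n=v^THP^nE$. Antisymmetrizing, and using $\sigma_2=\alpha-k^2\sigma_0$, we get

$$v^THKv=-\frac12\sum_{j,l}\frac{(p_j-p_l)^2v_jE_jv_lE_l}{(k^2+z_j)(k^2+z_l)}=\sigma_1^2+k^2\sigma_0^2-\alpha\sigma_0.\tag{A3}$$

Define

$$\chi(k)=1-2v^T(P+ik)^{-1}E=1-2\sigma_1+2ik\sigma_0.$$

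Since $F_{c(v)}(k^2)=4v^THSv$, Eq. (A3) is equivalent to

$$F_{c(v)}(k^2)+|\chi(k)|^2-1=4v^TH\left[Mv-(P-\alpha)E\right].\tag{A4}$$

### A.2. Invertibility

Suppose that $M$ is singular for some $E\in\mathcal V$. A skew-symmetric matrix of even order has even nullity, so there is a nonzero $v\in\mathcal V$ with $Mv=0$ and $E^Tv=0$. By Eq. (A3),

$$F_{c(v)}(k^2)=-4(\sigma_1^2+k^2\sigma_0^2)\le0.$$

By Eq. (A2), $G_{c(v)}(\tau)\le0$ for all $\tau<0$. Since the $R_j$ are distinct, Eq. (A1) forces $v=0$, a contradiction.

Thus $M$ is invertible for every $E\in\mathcal V$, including $E=0$. Conjugation acts on $M$ and $S$ by the same permutation of indices, so $f$ is real. It never vanishes and equals $1$ at $E=0$. Hence $f>0$.

### A.3. The differential equations

We have $E_y=PE$, $E_s=P^{-1}E$, $E_{ys}=E$, and

$$M_y=E_yE^T-EE_y^T,\qquad M_s=EE_s^T-E_sE^T.$$

Skew-symmetry gives $E^Tw=0$. Put $v=w_y$, so that $\alpha=E^Tv=-E_y^Tw$. Differentiating $Mw=E$ in $y$ gives

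$$Mv=(P-\alpha)E.\tag{A5}$$

Also $(\ln f)_s=\frac12\mathrm{tr}(M^{-1}M_s)=E_s^Tw$, and therefore

$$r=1-2E_s^Tv=\chi(0).$$

Differentiating Eq. (A5) in $s$ gives $Mv_s=(1-\alpha_s-E_s^Tv)E$. So $v_s$ is a multiple of $w$, whence $E^Tv_s=0$ and $\alpha_s=E_s^Tv$. It follows that $w_{ys}=rw$, and so $q_{1,ys}=rq_1$.

Let $g=(P+i\kappa)^{-1}E$ and $\psi=ae^{i(\kappa y-s/\kappa)}$. Using $w^TE=0$ and $v_s=rw$, we find

$$q_{2,y}=i\kappa\psi\,\chi(\kappa),\qquad q_{2,ys}=\psi\left[1-2v^TP^{-1}E-2i\kappa r\,w^Tg\right]=rq_2.$$

By Eqs. (A4) and (A5), with $c=c(v)$,

$$F_c(k^2)=1-|\chi(k)|^2.\tag{A6}$$

The coefficient of $\tau^{-2}$ in Eq. (A1) at infinity gives

$$|q_{1,y}|^2=\sum_jc_jR_j=F_c(0)+b^2F_c(\kappa^2)=1-r^2+b^2-|q_{2,y}|^2.$$

This is the third of Eqs. (7). Its $s$-derivative reads $r\,(x_s+\frac12|q|^2)_y=0$. The function $r$ is real-analytic and not identically zero, and $x_s+\frac12|q|^2\to0$ as $y\to-\infty$. The second of Eqs. (7) follows.

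Where $r\neq0$ we now have $\partial_y=r\partial_x$ and $\partial_s=-\partial_t-\frac12|q|^2\partial_x$. These turn $q_{ys}=rq$ into Eqs. (3). ∎

For Section 3, note that multiplying each $E_k$ by $(i\kappa-p_k)/(i\kappa+p_k)$ adds $2i\kappa(gE^T-Eg^T)$ to $M$. This multiplies $\mathrm{Pf}\,M$ by $1-2i\kappa\,g^Tw$, so $q_2=\psi\tilde f/f$.

## Appendix B. Proofs of Theorems 3–5

We repeatedly use the classical fact that a polynomial of degree $2n$ which is nonnegative on $\mathbb R$ equals $|Y|^2$ there, for some polynomial $Y$ of degree $n$.

### B.1. Solutions and admissible polynomials

Every real monic $Q$ of degree $2N$ can be written uniquely as $Q=D(1-F_c)$, with $c_j=-Q(-z_j)/D'(-z_j)$.

**Lemma 1.** *$Q$ is admissible if and only if $\sum_jc_j=0$ and $G_c\ge0$ on $\mathbb R$.*

*Proof.* By Eq. (A2) and continuity, Condition (12) says that $G_c(\tau)\ge\tau^{-1}\sum_jc_j$ for all real $\tau\ne0$. Since $G_c$ is bounded near $\tau=0$, this forces $\sum_jc_j=0$. ∎

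**Lemma 2.** *(a) At each point of each member, $r^2=Q(0)/D(0)$ for some admissible $Q$ that is nonnegative on $[0,\infty)$.*

*(b) Let $Q$ be admissible, with $Q(-z_j)\ne0$ for all $j$. Let $\mathcal N$ be a real monic polynomial of degree $2N$ with $|\mathcal N(ik)|^2=Q(k^2)$ for real $k$. Then some member satisfies $r=\mathcal N(0)/|p_1\cdots p_N|^2$ at some point.*

*Proof.* (a) Take $Q=D(1-F_{c(v)})$ with $v=w_y$, and use Eqs. (A1) and (A6) with Lemma 1.

(b) By Lemma 1, $DG$-type clearing of denominators applies: $G_c(\tau)\prod_{j\le2N}(\tau-R_j)$ is a polynomial of degree at most $2N-2$ that is nonnegative on $\mathbb R$. Write it as $4|Y|^2$ with $\deg Y\le N-1$, and define $v\in\mathcal V$ by

$$\frac{Y(\tau)}{\prod_{j\le N}(\tau-R_j)}=\sum_{j\le N}\frac{v_j}{\tau-R_j}.$$

By Eq. (A1), $c(v)=c$. Every $c_j$ is nonzero, so every $v_j$ is nonzero. Next define $u\in\mathcal V$ by

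$$\frac{\mathcal N(ik)}{\prod_{j\le2N}(p_j+ik)}=1-2\sum_{j\le2N}\frac{u_j}{p_j+ik}.\tag{B1}$$

Every $u_j$ is nonzero, because $\mathcal N(p_j)\mathcal N(-p_j)=Q(-z_j)\ne0$. Choose the $\nu_j$ so that $E_j=u_j/v_j$ at $y=s=0$.

For this pair $v,E$, the function (B1) is $\chi(k)$, and $|\chi(k)|^2=Q(k^2)/D(k^2)=1-F_c(k^2)$. The left side of Eq. (A4) thus vanishes for all $k$. Since the $z_j$ are distinct and $v_j\ne0$, we obtain $Mv=(P-E^Tv)E$.

By Eq. (A5), $w_y$ satisfies the same equation. Hence $\delta=v-w_y$ obeys $\delta=-(E^T\delta)w$. Multiplying by $E^T$ gives $E^T\delta=0$, so $\delta=0$. Therefore $r=\chi(0)$, as claimed. ∎

**Lemma 3.** *(a) If $Q$ is admissible and nonnegative on $\mathbb R$, then $Q\ge A^2$ on $\mathbb R$ for some $A\in\mathcal A$.*

*(b) For each $A\in\mathcal A$ there is $\tilde A\in\mathcal A$ with only real zeros and with $|\tilde A|\le|A|$ on $\mathbb R$.*

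*(c) Suppose that no $A\in\mathcal A$ has a zero in $(-\infty,0]$. Then every admissible $Q$ that is nonnegative on $[0,\infty)$ is nonnegative on $\mathbb R$.*

*Proof.* Condition (12) is preserved when $Q$ is replaced by a pointwise smaller monic polynomial of the same degree.

(a) Write $Q=|A+iB|^2$ with $A$ and $B$ real, $A$ monic and $\deg B<N$. Then $A^2\le Q$.

(b) Write $A=A_1A_2$, where $A_1$ has only real zeros and $A_2$ is monic with no real zeros. If $A_2\neq1$, replace it by $A_2-\min_{\mathbb R}A_2$. This does not increase $|A|$, and it reduces the number of nonreal zeros. Repeat until none remain.

(c) Otherwise $\mu=\max_{\xi\le0}F_c(\xi)>1$. The polynomial $D(1-F_c/\mu)$ is a convex combination of $Q$ and $D$, so it is admissible. It is nonnegative on $\mathbb R$ and vanishes somewhere in $(-\infty,0]$. By (a), some $A\in\mathcal A$ vanishes there too, a contradiction. ∎

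### B.2. Proof of Theorem 3

Suppose first that no $A\in\mathcal A$ has a zero in $(-\infty,0]$. Let $m'$ be the minimum over $\mathcal A$ in Eq. (13). By compactness, $m'>0$.

By Lemma 3(c) and (a), every admissible $Q$ that is nonnegative on $[0,\infty)$ has $Q(0)/D(0)\ge m'^2$. Lemma 2(a) gives $|r|\ge m'$. Since $r\to1$ as $y\to-\infty$, we have $r\ge m'$ everywhere. The map $(y,s)\mapsto(x,t)$ is then a real-analytic diffeomorphism of $\mathbb R^2$.

By Lemma 3(b), some minimizer $A$ has only real zeros, so $A(-z_j)\ne0$. Apply Lemma 2(b) with

$$Q=A^2,\qquad\mathcal N(\zeta)=(-1)^NA(-\zeta^2).$$

It shows that $r=m'$ is attained. The formula for the slope follows from Eqs. (7).

Suppose next that some $A\in\mathcal A$ vanishes at $-\eta^2$, with $\eta\ge0$. By Lemma 3(b) we may assume that all its zeros are real. The polynomial $\mathcal N$ above now has the factor $\zeta-\eta$. Replacing this factor by $\zeta+\eta$ preserves $|\mathcal N(ik)|$ and reverses the sign of $\mathcal N(0)$.

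Lemma 2(b), applied to one of these two polynomials, yields a point with $r\le0$. The family therefore breaks. At a zero of $r$, Lemma 2(a) supplies an admissible $Q$, nonnegative on $[0,\infty)$, with $Q(0)=0$. ∎

### B.3. Proof of Theorem 4

Take $p_{jI}>0$, so that $z_j=|z_j|e^{i(\pi-2\phi_j)}$ for $j\le N$. For real $\xi$ write

$$\Pi(\xi)=\prod_{j\le N}(\xi+z_j)=(-1)^N\sqrt{D(\xi)}\,e^{-i\Lambda(\xi)}.$$

The phase $\Lambda$ increases from $0$ to $N\pi$ with positive derivative, and $\Lambda(0)=\Phi$.

The polynomial $\mathrm{Re}\,\Pi$ belongs to $\mathcal A$, because its square is at most $D$. It has a zero in $(-\infty,0]$ if $\Phi\ge\pi/2$. Otherwise it gives the value $\cos\Phi$ in Eq. (13). This proves the necessary condition and the upper bound.

For the remaining claims we use the classical interpolation argument behind Chebyshev–Bernstein inequalities (see Ref. [13]). Assume that $\Phi+\arctan b<\pi/2$, and let $A\in\mathcal A$. For $b>0$ put

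$$\tilde\Pi=(\xi-\xi_0+ib\xi_0)\,\Pi,\qquad Y=(\xi-\xi_0)A,\qquad n=N+1.$$

For $b=0$ put $\tilde\Pi=\Pi$, $Y=A$ and $n=N$. The phase $\tilde\Lambda$ of $\tilde\Pi$, defined as before, satisfies $\tilde\Lambda(0)=\Phi+\arctan b$.

The inequality $\omega A^2\le D$ says that $Y^2\le|\tilde\Pi|^2$ on $\mathbb R$. Both polynomials are monic of degree $2n$, so $|\tilde\Pi|^2-Y^2=|Z|^2$ with $\deg Z\le n-1$.

Write $\tilde\Pi=U+iV$ with real polynomials $U$ and $V$. The $n$ zeros $\eta_k$ of $U$ are real and simple, and they are positive because $\tilde\Lambda(0)<\pi/2$. The function $V/U=-\tan\tilde\Lambda$ has the positive residue $1/\tilde\Lambda'(\eta_k)$ at $\eta_k$. Also $|Z(\eta_k)|\le|V(\eta_k)|$. For $\xi\le0$, partial fractions therefore give

$$\left|\frac{Z(\xi)}{U(\xi)}\right|\le\sum_{k=1}^n\frac{|V(\eta_k)/U'(\eta_k)|}{\eta_k-\xi}=\left|\frac{V(\xi)}{U(\xi)}\right|.$$

Hence $Y^2\ge U^2>0$ on $(-\infty,0]$, and the family is smooth by Theorem 3. At $\xi=0$ we obtain

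$$\frac{|A(0)|}{\sqrt{D(0)}}\ge\sqrt{1+b^2}\,\cos(\Phi+\arctan b)=\cos\Phi-b\sin\Phi.$$

If a smooth family has $\Phi+\arctan b\ge\pi/2$, the left side of (14) is nonpositive and the bound is trivial. ∎

### B.4. Proof of Theorem 5

*Step 1: the condition $G_c\ge0$.* Let $\sum_jc_j=0$, and write $c_1=u+i\mu_1$ and $c_2=-u+i\mu_2$.

The form $G_c\,d\tau$ is regular at infinity, so it is determined by its residues. An orientation-preserving real Möbius change of $\tau$ preserves these residues, the sign of $G_c$, and $\gamma$. We may therefore assume that $R_1=-i$ and $R_2=-i\ell$, where $\ell>1$ and $\cos\gamma=(\ell-1)/(\ell+1)$. Then

$$\tfrac12(\tau^2+1)(\tau^2+\ell^2)\,G_c=(\mu_1+\ell\mu_2)\tau^2+(\ell^2-1)u\tau+\ell(\ell\mu_1+\mu_2).$$

This quadratic is nonnegative exactly when

$$\mu_1+\mu_2\ge\cos\gamma\,\sqrt{(\mu_1-\mu_2)^2+4u^2/\sin^2\gamma}.$$

The inequality places $c_1$ in the closed elliptical region with foci $0$ and $i(\mu_1+\mu_2)$ and eccentricity $\cos\gamma$. The distances from $c_1$ to the foci are $|c_1|$ and $|c_2|$. Hence

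$$G_c\ge0\iff(|c_1|+|c_2|)\cos\gamma\le\mathrm{Im}(c_1+c_2).\tag{B2}$$

*Step 2: the set $\mathcal A$.* For $Q=A^2$, the condition $\sum_jc_j=0$ means that $A=\mathrm{Re}\,\Pi+\eta$ with $\eta$ a real constant. Put $\beta_j=\mathrm{Im}\,z_j$, $d=z_1-z_2^*$ and $\eta=h|d|\sqrt{\beta_1\beta_2}$. Then $\sin\gamma_0=2\sqrt{\beta_1\beta_2}/|d|$, and

$$c_1=\frac{(\eta+i\beta_1d)^2}{2i\beta_1d\,(z_1-z_2)},\qquad c_2=\frac{(\eta-i\beta_2d^*)^2}{2i\beta_2d^*(z_1-z_2)}.$$

Using $\mathrm{Im}\,d=\beta_1+\beta_2$ and $\beta_1d+\beta_2d^*=(\beta_1+\beta_2)(z_1-z_2)$, we get

$$c_1+c_2=\frac{i(\beta_1+\beta_2)}2(1-h^2),\qquad|c_1|+|c_2|=\frac{\beta_1+\beta_2}{2\cos\gamma_0}\left(1-2h\sin\gamma_0+h^2\right).$$

Condition (B2) becomes a quadratic inequality in $h$, whose solution is

$$\frac{\sin(\gamma_0-\gamma)}{\cos\gamma+\cos\gamma_0}\le h\le\frac{\sin(\gamma_0+\gamma)}{\cos\gamma+\cos\gamma_0}.$$

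Since $\beta_j=|z_j|\sin2\phi_j$,

$$\frac{A(0)}{|z_1z_2|}=\cos\Phi+\frac{2h\sin2\phi_1\sin2\phi_2}{\sin\gamma_0},$$

and the least value on this interval is $m_2$.

Because $\Phi<\pi/2$, we have $\mathrm{Re}(z_1+z_2)<0$. So $A=\xi^2+\mathrm{Re}(z_1+z_2)\,\xi+A(0)$ has a zero in $(-\infty,0]$ exactly when $A(0)\le0$. Theorem 3 now gives the first assertion.

*Step 3: the resonance.* Take $\ell_1,\ell_2>0$ with $\ell_1\ell_2=b^2$, and put

$$z_1=-\xi_0(1+\ell_1e^{-i\vartheta}),\qquad z_2=-\xi_0(1-\ell_2e^{i\vartheta}),\qquad0<\vartheta<\pi/2.$$

The points $-z_1$ and $-z_2$ form a pair $\xi,\hat\xi$, so $R_1=R_2$.

Choose $\ell_1$ so large that $\ell_2<1<\ell_1$ and $\arctan\ell_1$ exceeds the prescribed $\Phi$. As $\vartheta$ goes from $0$ to $\pi/2$, the angle $2\phi_1+2\phi_2$ passes continuously from $0$ to $\arctan\ell_1+\arctan\ell_2$. It therefore equals $\Phi$ for some $\vartheta$. For that value,

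$$\sqrt{\beta_1\beta_2}=\xi_0b\sin\vartheta,\qquad|d|=\xi_0(\ell_1+\ell_2),\qquad|z_1z_2|\sin\Phi=\xi_0^2(\ell_1+\ell_2)\sin\vartheta.$$

Now multiply $z_2$ by a real factor tending to $1$. This keeps $\Phi$ fixed and makes the $R_j$ distinct, while $\gamma\to\pi/2$. By Eq. (15),

$$m_2\to\cos\Phi-\frac{|d|\sqrt{\beta_1\beta_2}}{|z_1z_2|}=\cos\Phi-b\sin\Phi.\qquad∎$$
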